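\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Completeness of Pfaffian solitons for the multi-component coupled Higgs equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the localized solutions of the multi-component coupled Higgs equation that do not grow in time. The known $N$-soliton Pfaffians are first extended to a family with a matrix spectral parameter. We then prove the converse: a smooth solution that decays exponentially in space, and whose $L^1$ norm is $o(|t|)$ along a sequence in each time direction, belongs to this family. In the focusing case the growth condition is also necessary, and it holds exactly when the solution has a finite Hirota expansion. Solitons with general polarizations, a breather with real spectral parameter and a smooth resonant solution with unbounded peaks are given as examples.
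\end{abstract}

\section{Introduction}

Hirota's method \cite{Hirota} produces explicit solutions of many integrable systems, and for multi-component systems these often take the form of Pfaffians \cite{IH}. The method does not tell us whether all solutions of a given kind have been found. We settle this question for the multi-component coupled Higgs equation
\begin{equation}\label{higgs}
\left\{\begin{aligned}
&u_{j,tt}-u_{j,xx}-cu_j+r\Big(\sum_{k=1}^n\delta_k|u_k|^2\Big)u_j-2u_jv=0,\qquad j=1,\dots,n,\\
&v_{tt}+v_{xx}-r\Big(\sum_{k=1}^n\delta_k|u_k|^2\Big)_{xx}=0 .
\end{aligned}\right.
\end{equation}
Here the $u_j$ are complex, $v$ is real, $c>0$, $r>0$, and the $\delta_k$ are nonzero real numbers. We call the equation \emph{focusing} if all $\delta_k>0$.

For $n=1$, Tajiri found the $N$-soliton solutions \cite{Tajiri}. Homoclinic orbits \cite{HGT}, doubly periodic waves \cite{FCL} and rogue waves \cite{MQ} were obtained later. Tang \cite{Tang} introduced \eqref{higgs} for general $n$ and proved that a Pfaffian built from $N$ exponentials and their conjugates solves it. In light-cone coordinates \eqref{higgs} becomes the vector Calapso equation of isothermic surfaces. Its linear problem and Darboux transformations are due to Schief \cite{Schief} and Burstall \cite{Burstall}. All these works construct solutions. We know of no earlier result that a family of solutions of \eqref{higgs} exhausts a class defined by decay and growth, even for $n=1$.

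Our main result, Theorem \ref{main}, is of this kind. \emph{A smooth, exponentially localized solution either is given by a finite Pfaffian, or has an $L^1$ norm that grows at least linearly in one time direction. In the focusing case exactly one of these holds.} Nothing is assumed about the number of solitons, their speeds or the spectrum. The statement needs a larger family than that of \cite{Tang}, which Theorem \ref{pf} provides.

The reason for this rigidity is that for $c>0$ the long waves of \eqref{higgs} are linearly unstable. Sublinear growth forces the reflection coefficients to vanish on the unstable band. Exponential decay makes them analytic, so they vanish everywhere.

Several ingredients come from earlier work. Theorem \ref{pf} combines the Pfaffian form of iterated Moutard transformations \cite{AN} with Sakhnovich's Darboux transformation with matrix eigenvalues \cite{Sakh}. The integral equation in Section 4 is that of Beals and Coifman \cite{BC}. The closest classification theorem known to us is that of Liu and Wei \cite{LW}, who showed by inverse scattering that the multiple-end solutions of the elliptic sine-Gordon equation are multi-solitons. The link between unstable modes and reflection coefficients also appears in the work of Charlier and Lenells on the Boussinesq equation \cite{CL}.

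Section 2 gives the bilinear form and the Lax pair. Section 3 constructs the Pfaffian family, and Section 4 proves its completeness. Explicit solutions are discussed in Section 5, and Section 6 concludes.

\section{Bilinear form and Lax pair}

Put $m=2n$, $\Delta=\partial_x^2+\partial_t^2$ and
\begin{gather*}
U=(\Re u_1,\Im u_1,\dots,\Re u_n,\Im u_n)^\top,\qquad
\Sigma=\tfrac r2\diag(\delta_1,\delta_1,\dots,\delta_n,\delta_n),\\
U^\flat=U^\top\Sigma,\qquad \nu=U^\flat U .
\end{gather*}
Then \eqref{higgs} reads $U_{tt}-U_{xx}=(c+2v-2\nu)U$, $\Delta v=2\nu_{xx}$. The second equation says that there is a function $s$, unique up to a constant, with
\begin{equation}\label{s}
s_x=v_t,\qquad s_t=(2\nu-v)_x .
\end{equation}
The transformation $U=g/f$, $v=2\rho_{xx}$, $\rho=\ln|f|$ gives a solution whenever
\begin{equation}\label{bil}
(D_t^2-D_x^2-c)\,g\cdot f=0,\qquad (D_t^2+D_x^2)\,f\cdot f=2g^\top\Sigma g .
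\end{equation}
Where $f\ne0$, these bilinear equations are equivalent to
\begin{equation}\label{bil2}
U_{tt}-U_{xx}=(c+2\rho_{xx}-2\rho_{tt})U,\qquad \Delta\rho=\nu .
\end{equation}

Let $a=\frac c2+v-\frac\nu2$ and $b=\nu-a$. For $Y=(\varphi,\varphi_1,\varphi_2,\psi,\chi)^\top$ with $\chi\in\C^m$, consider
\begin{equation}\label{lax}
Y_x=XY,\qquad Y_t=TY,
\end{equation}
where
\[
X=\begin{pmatrix}0&1&0&0&0\\-a&0&0&1&0\\ \lambda-s&0&0&0&-U^\flat\\0&-a&\lambda-s&0&-U_t^\flat\\-U_t&0&U&0&0\end{pmatrix},
\]
\[
T=\begin{pmatrix}0&0&1&0&0\\ \lambda-s&0&0&0&-U^\flat\\-b&0&0&1&0\\0&\lambda-s&-b&0&-U_x^\flat\\-U_x&U&0&0&0\end{pmatrix}.
\]
This is a form of the linear problem of \cite{Schief,Burstall}. Let $J$ be the symmetric matrix with
\[
Y^\top JY=\varphi_1^2+\varphi_2^2-2\varphi\psi+\chi^\top\Sigma\chi .
\]
Then $JX$ and $JT$ are skew-symmetric.

The system \eqref{lax} is compatible for every solution of \eqref{higgs}. Indeed, cross-differentiation gives an identity in the row $\varphi$, the equations \eqref{s} in the rows $\varphi_1,\varphi_2$, and the equation for $U$ in the rows $\chi$. So the skew-symmetric matrix $J(X_t-T_x+[X,T])$ has at most one nonzero row, and hence vanishes. Note that \eqref{lax} implies
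\begin{equation}\label{mout}
\varphi_{tt}-\varphi_{xx}=(c+2v-2\nu)\varphi .
\end{equation}

For $U=0$, $v=s=0$ we denote the two matrices by
\[
X_0(\lambda)=X_0(0)+\lambda X_1,\qquad T_0(\lambda)=T_0(0)+\lambda T_1 .
\]
They commute and vanish on the $\chi$-space. Their other joint eigenvectors are $(1,p,q,p^2+\frac c2,0)^\top$, with eigenvalues $p$ and $q$ satisfying
\begin{equation}\label{disp}
q^2-p^2=c,\qquad pq=\lambda,\qquad\text{so that}\qquad p^4+cp^2-\lambda^2=0 .
\end{equation}
For $\lambda\notin\{0,\pm\ii c/2\}$ the matrix $X_0$ is diagonalizable with five distinct eigenvalues $\pm p,\pm p',0$. We need two further facts.

\begin{itemize}
\item[(S1)] If $\lambda=\ii y$ with $|y|\le c/2$, all eigenvalues of $X_0$ are imaginary. If $0<y<c/2$, then $T_0$ has five distinct real eigenvalues and the same eigenspaces as $X_0$.
\item[(S2)] If $\lambda$ is neither real nor imaginary, the five eigenvalues of $X_0$ have distinct real parts.
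\end{itemize}

Fact (S1) follows from $2p^2=-c\pm\sqrt{c^2-4y^2}$ and $q^2=p^2+c$. For (S2), if $p$ or $p'$ is imaginary, then $\lambda^2$ is real by \eqref{disp}. If $p\pm p'$ is imaginary, then $(p\pm p')^2=-c\pm2pp'$ is real, and so is $\lambda^2=-(pp')^2$.

\section{Pfaffian solutions with a matrix spectral parameter}

Take real matrices $\Lambda$ and $S_0=-S_0^\top$ of size $2N\times2N$, and $\Pi_0$ of size $2N\times(m+4)$, such that
\begin{equation}\label{data}
\Lambda S_0-S_0\Lambda^\top=\Pi_0J\Pi_0^\top .
\end{equation}
Define $\Pi(x,t)$ by $\Pi(0,0)=\Pi_0$ and
\begin{equation}\label{Pi}
\Pi_x=\Pi X_0(0)^\top+\Lambda\Pi X_1^\top,\qquad \Pi_t=\Pi T_0(0)^\top+\Lambda\Pi T_1^\top .
\end{equation}
These equations are compatible because $X_0$ and $T_0$ commute for all $\lambda$. They say that $\Pi=(\Phi,\Phi_x,\Phi_t,\Psi,B)$, where $B$ is a constant $2N\times m$ matrix and
\[
\Psi=\Phi_{xx}+\tfrac c2\Phi=\Phi_{tt}-\tfrac c2\Phi,\qquad \Phi_{xt}=\Lambda\Phi .
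\]
Define the skew-symmetric matrix $S(x,t)$ by $S(0,0)=S_0$ and
\begin{equation}\label{S}
\begin{aligned}
S_x&=\Phi\Phi_t^\top-\Phi_t\Phi^\top=-\Pi JX_1\Pi^\top,\\
S_t&=\Phi\Phi_x^\top-\Phi_x\Phi^\top=-\Pi JT_1\Pi^\top .
\end{aligned}
\end{equation}
These are compatible because $\Phi_{tt}-\Phi_{xx}=c\Phi$. By \eqref{Pi} we have $(\Pi J\Pi^\top)_x=\Lambda S_x-S_x\Lambda^\top$, and likewise for $t$. Hence
\begin{equation}\label{syl}
\Lambda S-S\Lambda^\top=\Pi J\Pi^\top\qquad\text{on }\R^2 .
\end{equation}
All entries of $\Pi$ and $S$ are \emph{exponential polynomials}, that is, finite linear combinations of functions $x^kt^le^{px+qt}$ with $p,q\in\C$.

\begin{theo}\label{pf}
The Pfaffians
\[
f=(1,2,\dots,2N),\qquad g_k=(d_0,\beta_k,1,2,\dots,2N),\qquad k=1,\dots,m,
\]
with elements
\[
(i,j)=S_{ij},\qquad (d_0,i)=\Phi_i,\qquad (\beta_k,i)=B_{ik},\qquad (d_0,\beta_k)=0,
\]
satisfy \eqref{bil} where $f\neq0$. On this set
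\begin{equation}\label{sol}
U=-B^\top S^{-1}\Phi,\qquad v=2(\ln|\Pf S|)_{xx}
\end{equation}
solves \eqref{higgs}. For $N=0$ we set $f=1$ and $g=0$.
\end{theo}

\begin{proof}
Write $K=S^{-1}$ and $\langle\alpha,\beta\rangle=\alpha^\top K\beta$, which is a skew-symmetric form. Put $\kappa=\langle\Phi_x,\Phi_t\rangle$ and
\[
(Z,Z_1,Z_2,Z_3)=K(\Phi,\Phi_x,\Phi_t,\Psi).
\]
The Schur complement formula for Pfaffians gives $g/f=-B^\top Z=U$. From $\rho_x=\frac12\operatorname{tr}(KS_x)$ and its analogue in $t$ we get
\[
\rho_x=\langle\Phi_t,\Phi\rangle,\qquad\rho_t=\langle\Phi_x,\Phi\rangle .
\]
Using $K_x=-KS_xK$ and $K_t=-KS_tK$, we find
\begin{equation}\label{Z}
\begin{aligned}
Z_x&=Z_1-\rho_xZ,&\qquad Z_{1,x}&=Z_3+(\kappa-\tfrac c2)Z-\rho_tZ_2,\\
Z_t&=Z_2-\rho_tZ,& Z_{2,t}&=Z_3-(\kappa-\tfrac c2)Z-\rho_xZ_1 .
\end{aligned}
\end{equation}
Differentiating $\rho_x=\Phi_t^\top Z$ and $\rho_t=\Phi_x^\top Z$ then gives
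\begin{equation}\label{rho}
\rho_{xx}=\langle\Lambda\Phi,\Phi\rangle-\kappa-\rho_x^2,\qquad
\rho_{tt}=\langle\Lambda\Phi,\Phi\rangle+\kappa-\rho_t^2 .
\end{equation}
Multiply \eqref{syl} by $Z^\top$ on the left and by $Z$ on the right. Since $\Pi^\top Z=(0,\rho_t,\rho_x,\langle\Psi,\Phi\rangle,-U)^\top$, this yields
\[
2\langle\Lambda\Phi,\Phi\rangle=\rho_x^2+\rho_t^2+\nu .
\]
Adding the two equations \eqref{rho} now gives $\Delta\rho=\nu$. Finally, by \eqref{Z} and \eqref{rho},
\begin{equation}\label{Ztt}
Z_{tt}-Z_{xx}=(c-2\kappa+\rho_{xx}-\rho_{tt}+\rho_t^2-\rho_x^2)Z=(c+2\rho_{xx}-2\rho_{tt})Z .
\end{equation}
Multiplication by $-B^\top$ completes the proof of \eqref{bil2}.
\end{proof}

We also need the associated Darboux matrix, in the transfer function form of \cite{Sakh}.

\begin{lem}\label{dress}
Where $f\ne0$, put $H=\Pi^\top K\Pi J$ and $W=I+\Pi^\top K(\lambda-\Lambda)^{-1}\Pi J$. Then
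\[
W_x=\hat XW-WX_0,\qquad W_t=\hat TW-WT_0,
\]
where $\hat X=X_0+[H,X_1]$ and $\hat T=T_0+[H,T_1]$.
\end{lem}

\begin{proof}
Let $R=(\lambda-\Lambda)^{-1}$, so that $\Lambda R=\lambda R-I$. By \eqref{syl}, $\Lambda^\top K=K\Lambda-K\Pi J\Pi^\top K$. Together with \eqref{Pi} and \eqref{S} this gives
\begin{align*}
(R\Pi J)_x&=-R\Pi JX_0+\Pi JX_1,\\
(\Pi^\top K)_x&=\big(X_0(0)+[H,X_1]\big)\Pi^\top K+X_1\Pi^\top K\Lambda .
\end{align*}
Hence
\[
W_x=\hat X(W-I)-X_1H-(W-I)X_0+HX_1=\hat XW-WX_0 .
\]
The same computation applies to $t$.
\end{proof}

\section{Completeness of the Pfaffian solutions}

\subsection{The classification theorem}

For a smooth solution of \eqref{higgs} on $\R^2$, let
\[
\omega=|U|+|U|^2+|U_x|+|U_t|+|v|+|s|,\qquad M(t)=\int_\R\omega(x,t)\,dx .
\]
We call the solution \emph{localized} if the constant in $s$ can be chosen so that, for every $\tau>0$, there are $C,\varepsilon>0$ with
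\[
\omega(x,t)\le Ce^{-\varepsilon|x|}\qquad(x\in\R,\ |t|\le\tau).
\]
The constants may depend on $\tau$ in any way. We always make this choice of $s$.

\begin{theo}\label{main}
For a localized solution of \eqref{higgs}, consider the following statements.
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{t\to+\infty}M(t)/|t|=\liminf_{t\to-\infty}M(t)/|t|=0$.
\item[(ii)] The solution is given by \eqref{sol} for some $N\geq0$ and some real data satisfying \eqref{data}, and $\Pf S$ has no zero in $\R^2$.
\item[(iii)] $U=g/f$ and $v=2(\ln|f|)_{xx}$, where $f,g$ are real exponential polynomials solving \eqref{bil} and $f$ has no zero in $\R^2$.
\end{itemize}
Then (i) implies (ii), and (ii) implies (iii). In the focusing case the three statements are equivalent.
\end{theo}

\begin{cor}
Every localized solution with $\sup_tM(t)<\infty$ is a Pfaffian solution, and in particular is real analytic. If a localized solution is not a Pfaffian solution, there is $c_0>0$ such that $M(t)\ge c_0|t|$ for all large positive $t$ or for all large negative $t$.
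\end{cor}

The corollary is immediate from the theorem, and (ii)$\Rightarrow$(iii) follows from Theorem \ref{pf}. We prove (i)$\Rightarrow$(ii) in Sections 4.2--4.4 and (iii)$\Rightarrow$(i) in Section 4.5.

\subsection{Absence of reflection on the unstable band}

Put $Q=X-X_0$. Both $Q$ and $T-T_0$ are independent of $\lambda$ and are $O(\omega)$. Let $\Xi(x,t,\lambda)$ be the matrix solution of \eqref{lax} with $\Xi(0,0,\lambda)=I$. It is entire in $\lambda$. Integrating \eqref{lax} in $t$ and using localization, we get for fixed $t$ and $\lambda$
\begin{equation}\label{vert}
\Xi(x,t,\lambda)=\big(e^{tT_0}+o(1)\big)\,\Xi(x,0,\lambda)\qquad(x\to\pm\infty).
\end{equation}
For fixed $t$ and $\lambda$, a matrix function $G(x)$ is called \emph{normalized} if it is bounded on $\R$ and
\begin{equation}\label{G}
G_x=XG-GX_0,\qquad G\to I\quad(x\to-\infty).
\end{equation}

\begin{lem}\label{uniq}
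There is at most one normalized $G$. It satisfies $G^\top JG=J$, and $\bar G$ is normalized for $\bar\lambda$. If $G$ is normalized at $t=0$, then $\Xi(x,t,\lambda)G(0)e^{-xX_0-tT_0}$ is normalized at time $t$.
\end{lem}

\begin{proof}
Since $\operatorname{tr}Q=0$, we have $\det G=1$, so $G^{-1}$ is bounded. If $G'$ is also normalized, then $G^{-1}G'=e^{xX_0}Ce^{-xX_0}$ for a constant matrix $C$. A bounded exponential polynomial is almost periodic. This one tends to $I$ at $-\infty$, so it equals $I$.

The matrix $J^{-1}(G^\top)^{-1}J$ is normalized, so it equals $G$. The claim about $\bar G$ holds because the coefficients are real for real $\lambda$. By \eqref{vert}, the last matrix in the lemma equals $(e^{tT_0}+o(1))G(x)e^{-tT_0}$ as $x\to\pm\infty$, and it solves the differential equation in \eqref{G}.
\end{proof}

From now on $\varepsilon$ denotes a decay rate of $\omega(\cdot,0)$.

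\begin{lem}\label{band}
Assume (i). There is a connected open neighbourhood $O$ of the segment $[-\ii c/2,\ii c/2]$ on which the normalized $G$ at $t=0$ exists and is holomorphic in $\lambda$.
\end{lem}

\begin{proof}
By (S1) we can choose $O$ so that $\|e^{xX_0}\|\le Ce^{\varepsilon|x|/8}$ for $\lambda\in O$ and $x\in\R$. At $t=0$ the problem
\begin{equation}\label{jost}
F_x=e^{-xX_0}Qe^{xX_0}F,\qquad F(-\infty)=I
\end{equation}
then has a coefficient of size $O(e^{-3\varepsilon|x|/4})$. Its solution and the scattering matrix $\mathcal S(\lambda)=F(+\infty)$ are holomorphic in $O$. Moreover, $F$ approaches both limits at the rate $e^{-3\varepsilon|x|/4}$.

Fix $\lambda=\ii y$ with $0<y<c/2$. Now $e^{xX_0}$ is bounded, so \eqref{jost} defines $\mathcal S(\lambda,t)$ for every $t$. Gronwall's inequality gives
\begin{equation}\label{gron}
\|\mathcal S(\lambda,t)\|\le e^{C_\lambda M(t)} .
\end{equation}
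We also have
\[
\mathcal S(\lambda,t)=\lim_{L\to\infty}e^{-LX_0}\,\Xi(L,t,\lambda)\,\Xi(-L,t,\lambda)^{-1}e^{-LX_0},
\]
so \eqref{vert} implies $\mathcal S(\lambda,t)=e^{tT_0}\mathcal S(\lambda)e^{-tT_0}$.

Decompose $\mathcal S$ into blocks along the eigenspaces of $T_0$. By (S1), each off-diagonal block is multiplied by $e^{\sigma t}$ for some real $\sigma\ne0$. By (i) and \eqref{gron}, it is of size at most $e^{o(|t|)}$ along a sequence in each time direction. It therefore vanishes.

Thus $\mathcal S(\lambda)$ commutes with $X_0(\lambda)$ for these $\lambda$. By the identity theorem it does so throughout $O$. Consequently $G=e^{xX_0}Fe^{-xX_0}$ equals $I+O(e^{-\varepsilon|x|/2})$ as $x\to-\infty$ and $\mathcal S+O(e^{-\varepsilon x/2})$ as $x\to+\infty$. So $G$ is normalized.
\end{proof}

\subsection{Rationality in the spectral parameter}

Let $\Omega$ be one of the four open quadrants of the $\lambda$-plane. By (S2) we can label the eigenvalues of $X_0$ holomorphically on $\Omega$ so that $\Re p_1>\dots>\Re p_5$. Let $P_1,\dots,P_5$ be the spectral projections. Following \cite{BC}, define
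\begin{equation}\label{BC}
\begin{aligned}
(\mathcal K_QG)(x)={}&\sum_{i\ge j}\int_{-\infty}^xe^{(p_i-p_j)(x-y)}P_iQ(y)G(y)P_j\,dy\\
&-\sum_{i<j}\int_x^{\infty}e^{(p_i-p_j)(x-y)}P_iQ(y)G(y)P_j\,dy .
\end{aligned}
\end{equation}
For $\lambda\in\Omega$ the exponentials have modulus at most one. If $QG\in L^1$, then $\mathcal K_QG$ is bounded and tends to $0$ at $-\infty$, by dominated convergence. In that case $G=I+\mathcal K_QG$ implies that $G$ is normalized.

Give the weight $w=-1$ to $\varphi$, the weight $0$ to $\varphi_1,\varphi_2,\chi$, and the weight $1$ to $\psi$.

\begin{lem}\label{large}
Fix $t$. For all sufficiently large $\lambda$ off the axes the normalized $G$ exists, and uniformly in $x$ its entries satisfy
\begin{equation}\label{est}
G_{\alpha\beta}=\delta_{\alpha\beta}+O\big(|\lambda|^{(w_\alpha-w_\beta-1)/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mu^2=\lambda$ and $E=\diag(\mu,1,1,\mu^{-1},I_m)$. Write $\tilde A=EAE^{-1}$ for any matrix $A$.

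The $4\times4$ block of $\tilde X_0$ is $\mu(\mathcal C+O(\mu^{-2}))$, where $\mathcal C$ is the matrix of a cyclic permutation of order four. Hence the $\tilde P_i$ are bounded, and $|p_i-p_j|\ge|\mu|/2$ for $i\ne j$.

Next, $\tilde Q=Q_0+O(\omega/|\mu|)$. Here $Q_0$ consists of the entries $-U^\flat$ and $U$ in the positions $(\varphi_2,\chi)$ and $(\chi,\varphi_2)$. It maps the $\chi$-space into the span of the first four coordinates and conversely, so $\tilde P_iQ_0\tilde P_i=0$. Therefore
\[
V=\sum_{i\ne j}\frac{\tilde P_iQ_0\tilde P_j}{p_j-p_i}
\]
satisfies $[\tilde X_0,V]=-Q_0$ and $\|V\|+\|V_x\|=O(\omega/|\mu|)$.

The substitution $\tilde G=(I+V)G^\sharp$ turns the equation in \eqref{G} into
\[
G^\sharp_x=[\tilde X_0,G^\sharp]+Q^\sharp G^\sharp,\qquad
Q^\sharp=(I+V)^{-1}(\tilde Q-Q_0+\tilde QV-V_x),
\]
and $\|Q^\sharp\|_{L^1}=O(1/|\mu|)$. The operator \eqref{BC} formed with $Q^\sharp$ and the $\tilde P_i$ thus has norm $O(1/|\mu|)$ on bounded continuous functions. Its Neumann series gives $G^\sharp=I+O(1/|\mu|)$, with $G^\sharp\to I$ at $-\infty$. Hence $G$ is normalized and $\tilde G=I+O(1/|\mu|)$, which is \eqref{est}.
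\end{proof}

\begin{lem}\label{mero}
Assume (i). There is a meromorphic matrix function $\gamma$ on $\C$ such that, for $\lambda$ off the axes and outside a countable set, the normalized $G$ at $t=0$ exists and $G(0)=\gamma(\lambda)$.
\end{lem}

\begin{proof}
The $p_i$ and $P_i$ extend holomorphically from $\Omega$ to a connected open set $\Omega'\supset\bar\Omega\setminus\{0,\pm\ii c/2\}$. We take $\Omega'$ so close to $\bar\Omega$ that $\Re(p_i-p_j)>-\varepsilon/4$ on it for $i<j$.

Let $\mathcal B$ be the Banach space of continuous matrix functions with norm $\sup_xe^{-\varepsilon|x|/2}\|G(x)\|$. For $\lambda\in\Omega'$ and $G$ in its unit ball, $(\mathcal K_QG)(x)$ is bounded by
\[
C\int e^{\varepsilon|x-y|/4}e^{-\varepsilon|y|/2}\,dy\le C'e^{\varepsilon|x|/4},
\]
and its derivative is locally bounded. By the Arzel\`a--Ascoli theorem, $\mathcal K_Q$ is a holomorphic family of compact operators on $\mathcal B$.

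Let $\lambda\in\Omega$ be large. Adding an element of the kernel of $I-\mathcal K_Q$ to the normalized solution of Lemma \ref{large} gives another normalized solution. By Lemma \ref{uniq} the kernel is trivial, so $I-\mathcal K_Q$ is invertible.

The analytic Fredholm theorem \cite{Steinberg} states that if a holomorphic family of compact operators on a connected open set has $I-\mathcal K$ invertible at one point, then $(I-\mathcal K)^{-1}$ is meromorphic. Applying $(I-\mathcal K_Q)^{-1}$ to the constant function $I$, we obtain a function $G_\Omega$ meromorphic on $\Omega'$. It is normalized at every point of $\Omega$ outside a discrete set.

By uniqueness, $G_\Omega$ agrees on $\Omega\cap O$ with the function of Lemma \ref{band}. Each of the four open half-lines $\pm(0,\infty)$ and $\pm\ii(c/2,\infty)$ contains a point of $O$. Near that point the functions of the two adjacent quadrants both agree with the function on $O$. By the identity theorem they agree with each other near the whole half-line. The four quadrants, these half-lines and $O$ cover $\C$. So the values at $x=0$ glue to one meromorphic function $\gamma$.
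\end{proof}

Now define, for all $(x,t)$,
\[
G(x,t,\lambda)=\Xi(x,t,\lambda)\,\gamma(\lambda)\,e^{-xX_0-tT_0}.
\]
This function is meromorphic in $\lambda\in\C$ and satisfies
\begin{equation}\label{GG}
G_x=XG-GX_0,\qquad G_t=TG-GT_0 .
\end{equation}
By Lemma \ref{uniq} it is normalized at every time, for a dense set of $\lambda$. So for each $(x,t)$ the estimate \eqref{est} holds on a dense subset of a neighbourhood of infinity. By continuity it holds on the whole neighbourhood.

In particular $G=O(|\lambda|^{1/2})$. Hence \emph{$G$ is rational in $\lambda$ and has a finite limit $D(x,t)$ at infinity}. By \eqref{est},
\begin{equation}\label{D}
D_{\alpha\beta}=\delta_{\alpha\beta}\qquad\text{whenever }w_\alpha\le w_\beta .
\end{equation}

\subsection{Recovery of the Pfaffian}

By Lemma \ref{uniq}, $W_0=D(0,0)^{-1}\gamma$ is a real rational matrix function with $W_0(\infty)=I$ and $W_0^\top JW_0=J$.

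We use two facts from realization theory \cite[Ch.~6]{Sontag}. A real rational matrix function with value $I$ at infinity can be written as $I+C(\lambda-A)^{-1}A'$ with real matrices and $A$ of minimal size. Any two such minimal realizations are related by a unique invertible real similarity. The argument that follows is the usual one for functions with a symmetry \cite{ABGR}.

Write a minimal realization as $W_0=I+C(\lambda-\Lambda)^{-1}\Pi_0J$. The identity $W_0^{-1}=J^{-1}W_0^\top J$ reads
\[
I-C(\lambda-\Lambda+\Pi_0JC)^{-1}\Pi_0J=I+\Pi_0^\top(\lambda-\Lambda^\top)^{-1}C^\top J .
\]
Both sides are minimal realizations, since inversion and transposition preserve the minimal size. So there is a unique invertible $S_0$ with
\[
CS_0=\Pi_0^\top,\qquad S_0C^\top=-\Pi_0,\qquad \Lambda S_0-S_0\Lambda^\top=\Pi_0J\Pi_0^\top .
\]
Transposing shows that $-S_0^\top$ satisfies the same three equations. Hence $S_0$ is skew-symmetric, and its size is an even number $2N$. We have obtained data satisfying \eqref{data}, with $C=\Pi_0^\top S_0^{-1}$.

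Let $f$, $\rho$, $\kappa$ and $W$ be built from these data as in Section 3, and put $\hat U=-B^\top K\Phi$. Then $W(0,0,\lambda)=W_0(\lambda)$. Let $\mathcal U$ be the connected component of $\{f\neq0\}$ that contains the origin.

By \eqref{GG} and Lemma \ref{dress}, the matrix $\mathcal D=GW^{-1}$ satisfies on $\mathcal U$
\[
\mathcal D_x=X\mathcal D-\mathcal D\hat X,\qquad \mathcal D_t=T\mathcal D-\mathcal D\hat T,\qquad \mathcal D(0,0,\lambda)=D(0,0).
\]
The coefficients are polynomials in $\lambda$. Integration along a path therefore shows that $\mathcal D$ is entire in $\lambda$. It tends to $D$ at infinity, so $\mathcal D=D$ by Liouville's theorem.

Thus $Y=D\hat Y$ solves \eqref{lax} whenever $\hat Y$ is a local solution of $\hat Y_x=\hat X\hat Y$, $\hat Y_t=\hat T\hat Y$. The latter system is compatible by Lemma \ref{dress}, so $\hat Y$ can take any value at a given point. By \eqref{D},
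\[
\varphi=\hat\varphi,\qquad\varphi_2=\hat\varphi_2+h_2\hat\varphi,\qquad\chi=\hat\chi+h\hat\varphi
\]
for a scalar function $h_2$ and a vector function $h$.

The matrices $X_1H$ and $T_1H$ have nonzero rows only in the positions $\varphi_2,\psi$ and $\varphi_1,\psi$, respectively. Moreover,
\[
HX_1\hat Y=\Pi^\top K(\hat\varphi\,\Phi_t-\hat\varphi_2\Phi),\qquad
HT_1\hat Y=\Pi^\top K(\hat\varphi\,\Phi_x-\hat\varphi_1\Phi).
\]
Reading off components, we find that $(\hat\varphi,\hat\varphi_1,\hat\varphi_2,\hat\psi)$ satisfies the four equations \eqref{Z} in place of $(Z,Z_1,Z_2,Z_3)$. We also find
\[
\hat\chi_x=\hat U\hat\varphi_2+B^\top K\Phi_t\,\hat\varphi .
\]
Compare this with the equation $\chi_x=U\varphi_2-U_t\varphi$ from \eqref{lax}. The coefficients of $\hat\varphi_2$ give $U=\hat U$. Theorem \ref{pf} then gives $\nu=\Delta\rho$.

The computation \eqref{Ztt} applies to $\hat\varphi=\varphi$. Comparing it with \eqref{mout} gives $2v-2\nu=2\rho_{xx}-2\rho_{tt}$, that is, $v=2\rho_{xx}$. So \eqref{sol} holds on $\mathcal U$.

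On $\mathcal U$, the functions $\rho_{xx}=v/2$ and $\rho_{tt}=\nu-v/2$ are bounded on bounded sets. Hence $\rho=\ln|f|$ stays bounded along any horizontal or vertical segment that starts in $\mathcal U$, and $f$ cannot reach zero on it. Therefore $\mathcal U=\R^2$. This proves (i)$\Rightarrow$(ii).

\subsection{Growth of finite Hirota expansions}

In this subsection the equation is focusing, so $\Sigma$ is positive definite. The second equation in \eqref{bil} reads
\begin{equation}\label{subh}
f\Delta f-|\nabla f|^2=g^\top\Sigma g\ge0 .
\end{equation}

\begin{lem}\label{zeros}
Let $F\not\equiv0$ be real analytic on $\R^2$ with $F\Delta F\ge|\nabla F|^2$. In polar coordinates $(\varrho,\theta)$ centred at a zero, $F=A\varrho^\ell+O(\varrho^{\ell+1})$ with a constant $A\ne0$. In particular the zeros of $F$ are isolated.
\end{lem}

\begin{proof}
Let $\varrho^\ell A(\theta)$ be the lowest homogeneous term of $F$. The lowest order of the inequality is $AA''-A'^2\ge0$. So $\ln|A|$ is convex where $A\neq0$. A convex function cannot tend to $-\infty$ at both ends of a bounded interval, so $A$ has no zeros. Then $\ln|A|$ is convex and periodic, hence constant.
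\end{proof}

Assume (iii), with $f>0$. We prove (i) in four steps.

\medskip\noindent\emph{Step 1: the far field.}
By \eqref{s} and \eqref{bil2}, $2\rho_{xt}-s$ is a constant $2\alpha_0$. By localization, the Hessian of $\rho-\alpha_0xt$ is $O(e^{-\varepsilon x})$ for $x\ge0$, $|t|\le1$, with some $\varepsilon>0$. Integrating twice gives
\[
\rho=\alpha_0xt+\alpha_1x+\alpha_2t+\alpha_3+O(e^{-\varepsilon x})
\]
on this half-strip. For each such $t$, the rate $\alpha_0t+\alpha_1$ must be the real part of one of the finitely many $x$-exponents of $f$. Hence $\alpha_0=0$ and $s=2\rho_{xt}$.

Divide $f$ and $g$ by $e^{\alpha_1x+\alpha_2t+\alpha_3}$. Then $f-1$ and $g$ are $O(e^{-\varepsilon x})$ on the half-strip. So they contain only terms $x^kt^le^{px+qt}$ with $\Re p\le-\varepsilon$. For $L$ large, it follows that $\omega=O(e^{-\varepsilon x/2})$ uniformly in the region $x\ge L(1+|t|)$. The same argument applies to $x\le0$. Therefore
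\begin{equation}\label{far}
\int_{|x|\ge L(1+|t|)}\omega(x,t)\,dx\le C\qquad(t\in\R).
\end{equation}

\medskip\noindent\emph{Step 2: compactness.}
The translates of $f$ and of the components of $g$ span a finite-dimensional space, on which we fix a norm. For $z\in\R^2$ consider the pair $(f,g)(z+\cdot)/\|f(z+\cdot)\|$. By \eqref{subh} its second member is bounded on the unit disc independently of $z$, and hence is bounded in norm.

So every sequence of such pairs has a subsequence that converges locally uniformly with all derivatives. The limit $(F,\Gamma)$ solves \eqref{subh}, and $F\not\equiv0$, so Lemma \ref{zeros} applies. Away from the zeros of $F$, the translates of $\omega$ and $\nu$ converge locally uniformly to the same expressions formed from $(F,\Gamma)$.

\medskip\noindent\emph{Step 3: two local bounds.}
Let $\square_z=z+[0,1]^2$, and let $\mathbb D(z,R)$ be the disc of radius $R$ about $z$.

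(A) For every $\eta>0$ there are $R,m_0>0$ such that $\int_{\mathbb D(z,R)}\nu<m_0$ implies $\omega\le\eta$ on $\square_z$.

Suppose not. Take $z_k$ with $\int_{\mathbb D(z_k,k)}\nu<1/k$ and $\max_{\square_{z_k}}\omega>\eta$, and pass to a limit $(F,\Gamma)$. Then $\Gamma=0$, and $\ln F$ is harmonic off the zeros of $F$. By Lemma \ref{zeros}, the flux of $\nabla\ln F$ through a small circle around a zero would be positive. But this flux is a limit of integrals of $\nu=\Delta\rho$ that tend to $0$. So $F$ has no zeros. The harmonic function $\ln F$ is bounded above by $C(1+|z|)$, so it is affine. Thus $\omega\to0$ uniformly on $\square_{z_k}$, a contradiction.

(B) For every $\theta>0$ there is $A$ such that, in every square $\square_z$, the set of times $t$ at which $\max_x\omega(x,t)>A$ has measure less than $\theta$.

Suppose not. Take $z_k$ for which this fails with $A=k$, and pass to a limit. The function $F$ has finitely many zeros in $[0,1]^2$. Remove an open set of times of measure less than $\theta$ that contains the times of these zeros. On the remaining compact set the translates of $\omega$ converge uniformly, so they are bounded. This is a contradiction.

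\medskip\noindent\emph{Step 4: counting.}
We have $\rho\le C(1+|z|)$ and $\Delta\rho=\nu\ge0$. Jensen's formula therefore gives $\int_{\mathbb D(0,R')}\nu\le CR'$ for $R'\ge1$.

Fix $\eta>0$. For a large integer $\tau$, put $L'=\lceil L(1+2\tau)\rceil$ and divide $[-L',L']\times[\tau,2\tau]$ into unit squares. Call a square active if $\omega>\eta$ somewhere in it. By (A), the disc of radius $R$ about the corner of an active square carries mass at least $m_0$. These discs have bounded overlap. So there are at most $n_0\tau$ active squares, where $n_0\geq1$ does not depend on $\tau$.

One of the $\tau$ rows thus contains at most $n_0$ active squares. Apply (B) with $\theta=1/(2n_0)$. There is a time $t$ in this row at which $\omega\le A$ in all of its active squares. With \eqref{far} we obtain
\[
M(t)\le n_0A+2\eta L'+C .
\]
Letting $\tau\to\infty$ gives $\liminf_{t\to+\infty}M(t)/t\le4L\eta$, and $\eta$ is arbitrary. Negative times are treated in the same way. This completes the proof of Theorem \ref{main}.\hfill$\square$

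\section{Explicit solutions and their dynamics}

The substitution $(\Lambda,\Pi,S)\mapsto(P\Lambda P^{-1},P\Pi,PSP^\top)$ multiplies $f$ and $g$ by $\det P$. Complex data arranged in conjugate pairs become real under such a substitution, so we may use them. The rows of $B$ are denoted by $B_j^\top$.

\subsection{$N$-solitons with general polarizations}

Take $q_j^2-p_j^2=c$ with $\Re p_j>0$, and vectors $B_j\in\C^m$ with $B_j^\top\Sigma B_j=0$. Let the parameters with index $N+j$ be the conjugates of those with index $j$. Assume that the $2N$ numbers $\lambda_j=p_jq_j$ are distinct. With $\eta_j=p_jx+q_jt$, set
\[
\Lambda=\diag(\lambda_j),\qquad\Phi_j=e^{\eta_j},\qquad
S_{ij}=\frac{q_j-q_i}{p_i+p_j}\,e^{\eta_i+\eta_j}+\frac{B_i^\top\Sigma B_j}{\lambda_i-\lambda_j}\quad(i\ne j).
\]
Then \eqref{S} holds, and \eqref{syl} follows by letting $x\to-\infty$.

The coefficient of $e^{\eta_i+\eta_j}$ equals $(a_j-a_i)/(a_j+a_i)$ with $a_j=p_j+q_j$. By Schur's identity, the Pfaffian of these coefficients is their product over $i<j$, which is nonzero. So the solution is localized whenever the constant part of $S$ is invertible and $f$ has no real zero.

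If the constant block of the Pfaffian in \cite{Tang} is invertible, a Schur complement brings that Pfaffian to the present form. The vectors $B_1,\dots,B_N$ then lie in one isotropic subspace. For $n\ge2$ the present formula also allows $B_i^\top\Sigma B_j\ne0$ for $i<j\le N$. Whether or not that block is invertible, every smooth localized solution of \cite{Tang} in the focusing case satisfies (iii), and so belongs to our family.

\subsection{A breather with real spectral parameter}

Let $p\ne0$ and $q$ be real with $q^2-p^2=c$, and let $|\sigma|<1$. Stuart's function \cite{Stuart}
\[
f=\cosh(px+qt)+\sigma\cos(qx-pt)
\]
satisfies
\[
f_{tt}-f_{xx}=cf,\qquad f\Delta f-|\nabla f|^2=(p^2+q^2)(1-\sigma^2).
\]
Hence \eqref{bil} holds for any constant $g\in\R^m$ with $g^\top\Sigma g=(p^2+q^2)(1-\sigma^2)$. This solution is localized and $M(t)$ is bounded, so it is a Pfaffian solution by Theorem \ref{main}. Its spectral parameter $pq$ is real. The entries of the Pfaffian in \cite{Tang} have $pq-\bar p\bar q$ in the denominator and are undefined there.

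\subsection{A resonant solution with unbounded peaks}

Consider the focusing case and write $z=x+\ii t$. Choose $k,l\in\C$ with
\[
k^2+l^2=-\tfrac c2,\qquad \Re k>\Re l>0,\qquad kl\notin\R,\qquad\lambda=\ii(k^2-l^2)\notin\R .
\]
A small perturbation of a positive $k$, with a suitable root $l$, has these properties. Take $N=1$, $\Lambda=\diag(\lambda,\bar\lambda)$ and
\[
\Phi_1=\bar\Phi_2=2e^{kz}\cosh(l\bar z),\qquad B_2=\bar B_1\neq0,\qquad B_1^\top\Sigma B_1=0 .
\]
Equation \eqref{syl} gives $S_{12}=F/(\lambda-\bar\lambda)$ with
\[
F=B_1^\top\Sigma\bar B_1+8|e^{kz}|^2\,\big|\bar k\cosh(l\bar z)-l\sinh(l\bar z)\big|^2>0 ,
\]
and $U=4\Im\lambda\,\Im(\Phi_1\bar B_1)/F$. This solution is smooth on $\R^2$ and localized.

The last factor in $F$ vanishes at the equally spaced points where $e^{2l\bar z}=(l+\bar k)/(l-\bar k)$. At these points
\[
\nu=\frac{8(\Im\lambda)^2|\Phi_1|^2}{B_1^\top\Sigma\bar B_1},
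\]
which is a positive constant times $|e^{kz}|^2$. Since $kl\notin\R$, these values grow geometrically in one direction along the row. So a smooth localized Pfaffian solution can be unbounded, although by Theorem \ref{main} it satisfies (i).

\subsection{A localized solution that is not a Pfaffian}

The functions
\[
U=0,\qquad v=\Re e^{-z^2},\qquad s=-\Im e^{-z^2}
\]
form a localized solution with $M(t)\ge\sqrt\pi\,e^{t^2}$. This solution does not depend on the $\delta_k$. By Theorem \ref{main}, it is not a Pfaffian solution of the focusing equation. So the growth condition cannot be dropped.

\section{Conclusion}

We have enlarged the Pfaffian solutions of the multi-component coupled Higgs equation and shown that the enlarged family contains every localized solution of sublinear growth. In the focusing case the localized Pfaffian solutions, the localized solutions with a finite Hirota expansion and the localized solutions satisfying (i) are the same. In that case Lemma \ref{zeros} also shows that the singularities of any Pfaffian solution are isolated points.

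Two questions remain open. We have not described explicitly all data $(\Lambda,\Pi_0,S_0)$ for which \eqref{sol} is smooth and localized. Also, our proof of (iii)$\Rightarrow$(i) uses the positivity in \eqref{subh}, and we do not know whether this implication holds when some $\delta_k$ is negative.

\end{document}
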